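\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
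\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\title[Pseudoeffective threshold and degenerate VMRT]{Pseudoeffective threshold, degenerate varieties of minimal rational tangents and quotients of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14M17, 14N05}
\keywords{Fano manifolds, minimal rational curves, dual variety, hessian, distributions, rational homogeneous spaces}

\begin{document}

\begin{abstract}
Fu and Liu bounded the pseudoeffective threshold of a Fano manifold of Picard number $1$ whose variety of minimal rational tangents (VMRT) is irreducible, linearly non-degenerate and dual to a hypersurface with non-vanishing hessian. We drop irreducibility and non-degeneracy. The threshold is then at most the slope of the distribution spanned by the VMRT, and equality characterizes certain quotients of an explicit list of rational homogeneous spaces. Under a further condition, which is empty in the non-degenerate case, the dimension in the bound of Fu and Liu can be replaced by the larger homogeneous dimension, and equality characterizes the homogeneous spaces themselves.
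\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pseudoeffective threshold and the hessian}

Let $X$ be a complex Fano manifold of Picard number $1$ and dimension $n\geq 3$, and let $H$ be the ample generator of its Picard group. Write $\Lambda$ for the tautological divisor of the Grothendieck projectivization $\pi:\PP(T_X)\to X$. For an ample divisor $A$, the \emph{pseudoeffective threshold} $\alpha(X,A)$ is the largest real number $t$ for which $\Lambda-t\pi^*A$ is pseudoeffective. The normalized tangent bundle of $X$ is thus pseudoeffective exactly when $\alpha(X,-K_X)\geq 1/n$. Fu and Liu proposed the following statement.

\begin{conjecture}\label{conj}
\cite[Conjectures 1.2 and 1.3]{FL}
One has $\alpha(X,-K_X)\leq 1/n$, and equality holds exactly for the quadrics, $\Gr(k,2k)$, $\LG(k,2k)$, the spinor varieties $\mathbb S_{2k}$ and $E_7/P_7$.
\end{conjecture}

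Fix a dominating family $\sK$ of minimal rational curves on $X$. The tangent directions of its members at a general point $x$ form the VMRT $\sC_x\subset\mathbf P(T_{X,x})$, where $\mathbf P$ denotes the space of lines. The first main result of \cite{FL} reads as follows.

\begin{theorem}\label{t.FL}
\cite[Theorem 1.9(1)]{FL}
Suppose that $\sC_x$ is irreducible and linearly non-degenerate, and that its dual variety is a hypersurface with non-vanishing hessian. Then $\alpha(X,-K_X)\leq 1/n$. If the complete divisibility conjecture of Russo and Zak is granted, then Conjecture \ref{conj} holds for $X$.
\end{theorem}

Fu and Liu single out non-degeneracy as the serious restriction here. Their proof applies Segre's inequality \cite{Seg} to $\sC_x$, and this inequality sees only the linear span of $\sC_x$, not the dimension of $X$. The aim of this paper is to treat degenerate VMRTs.

Let $W\subset T_X$ be the saturated subsheaf whose fibre at a general point is the span of $\sC_x$. If $\sC_x$ is not dual defective, the reduced equation $s_x$ of its dual variety is a polynomial on $W_x^*$. Our hypothesis is:
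\begin{itemize}
\item[(H)] \emph{for general $x$, the VMRT $\sC_x$ is not dual defective, and the hessian of $s_x$ as a polynomial on $W_x^*$ is not identically zero.}
\end{itemize}
The VMRT may be singular, reducible or degenerate.

Put $W^0=0$ and $W^1=W$, and let $W^{k+1}$ be the saturation of $W^k+[W,W^k]$. These sheaves exhaust $T_X$ (Lemma \ref{l.bracket}). The quotients $\fm_k=W^k/W^{k-1}$, of rank $n_k$, form at a general point a graded Lie algebra $\fm_x$, the \emph{symbol algebra}. The \emph{homogeneous dimension} is
\[
\nu(X):=\sum_k k\,n_k\ \geq\ 2n-n_1\ \geq\ n.
\]
For a torsion free sheaf $E$ we write $c_1(E)=\deg(E)H$ and $\mu(E)=\deg(E)/\operatorname{rk}E$.

\subsection{Quotients of rational homogeneous spaces}

Let $S=G/P$ be the rational homogeneous space attached to a long simple root, and let $\fg=\bigoplus\fg_k$ be the corresponding grading. Its minimal rational curves are lines, and its VMRT is the closed orbit of the Levi factor $G_0$ in $\mathbf P(\fg_{-1})$ \cite{LM}. So the span $W_S$ has fibre $\fg_{-1}$, and the symbol algebra is $\fg_-=\bigoplus_{k>0}\fg_{-k}$. Table \ref{table} lists those $S$ of dimension at least $3$ whose VMRT is not dual defective (see \cite[\S5.3 and Appendix A]{FL}). All of them satisfy (H), by Lemma \ref{l.homogeneous}.

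\begin{table}[ht]
\caption{Long root spaces whose VMRT is not dual defective}\label{table}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|c|c|c|}
\hline
$S$ & $(n_1,n_2,\dots)$ & $\nu(S)$\\ \hline
the varieties of Conjecture \ref{conj} & $(\dim S)$ & $\dim S$\\ \hline
$\OG(k,N)$, $k\geq2$, $N>3k$ & $\bigl(k(N-2k),\binom k2\bigr)$ & $k(N-k-1)$\\ \hline
$G_2/P_2$, $F_4/P_1$, $E_6/P_2$, $E_7/P_1$, $E_8/P_8$ & $(\dim S-1,1)$ & $\dim S+1$\\ \hline
$F_4/P_2$ & $(12,6,2)$ & $30$\\ \hline
$E_6/P_4$ & $(18,9,2)$ & $42$\\ \hline
$E_7/P_2$ & $(35,7)$ & $49$\\ \hline
$E_7/P_3$ & $(30,15,2)$ & $66$\\ \hline
$E_7/P_4$ & $(24,18,8,3)$ & $96$\\ \hline
$E_7/P_5$ & $(30,15,5)$ & $75$\\ \hline
$E_8/P_1$ & $(64,14)$ & $92$\\ \hline
$E_8/P_2$ & $(56,28,8)$ & $136$\\ \hline
$E_8/P_5$ & $(40,30,20,10,4)$ & $220$\\ \hline
$E_8/P_7$ & $(54,27,2)$ & $114$\\ \hline
\end{tabular}
\end{table}

\begin{definition}\label{d.quotient}
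We call $X$ a \emph{transverse quotient} of $S$ if there are a connected algebraic subgroup $\Gamma\subset\Aut(S)$ and a dominant rational map $\varphi:S\dashrightarrow X$ with $\varphi^*\CC(X)=\CC(S)^\Gamma$, such that for a general line $\ell\subset S$:
\begin{enumerate}
\item $\varphi$ is a submersion near $\ell$, and $\varphi|_\ell$ is the normalization of a general member of $\sK$;
\item near $\ell$, the differential of $\varphi$ induces an isomorphism $W_S\to\varphi^*W$, which identifies the VMRTs at general points.
\end{enumerate}
\end{definition}

Our first main result is the following.

\begin{theorem}\label{t.main}
Let $X$ be a Fano manifold of Picard number $1$ and dimension at least $3$ which satisfies {\rm (H)} and has big tangent bundle. Then
\[
\alpha(X,H)\leq\mu(W).
\]
Equality holds if and only if $X$ is a transverse quotient of a space $S$ in Table \ref{table}. In that case $\alpha(X,-K_X)=1/\nu(S)$, and $X\cong S$ if $\dim X=\dim S$.
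\end{theorem}

If $T_X$ is not big, then $\alpha(X,H)\leq0$. Quotients with $\Gamma\neq1$ do occur among Fano manifolds of Picard number $1$ (Example \ref{e.quotient}).

\subsection{Homogeneous dimension}

To compare the threshold with $-K_X$, we need to control the sheaves $\fm_k$. The iterated bracket embeds $\fm_{k,x}^*$ in $(W_x^*)^{\otimes k}$. The second derivative of $s_x$ at $\xi\in W_x^*$ is a symmetric bilinear form on $W_x^*$. It induces one on $(W_x^*)^{\otimes k}$, hence on $\fm^*_{k,x}$. We call the determinant $h_k(\xi)$ of the latter form the \emph{$k$-th graded hessian}. Thus $h_1$ is the usual hessian.

\begin{definition}
The symbol algebra is \emph{balanced} if for general $x$ and every $k\geq2$ with $n_k>0$, either $h_k\not\equiv0$, or the Pl\"ucker vector of $\fm_{k,x}^*\subset(W_x^*)^{\otimes k}$ is semistable under $\SL(W_x)$.
\end{definition}

This condition is empty if $\sC_x$ is non-degenerate, and it holds for every space in Table \ref{table}. Recall also that under (H) the dual varieties of the $\sC_x$ sweep out a prime divisor, the \emph{total dual VMRT}
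\[
\check\sC\sim a\Lambda-b\pi^*H.
\]
If $T_X$ is big, then $bH\cdot\sK$ is $1$ or $2$ \cite[Theorem 3.4]{FL}.

\begin{theorem}\label{t.dimension}
Let $X$ be a Fano manifold of Picard number $1$ and dimension at least $3$ which satisfies {\rm (H)}.
\begin{enumerate}
\item If the symbol algebra is balanced, then
\[
\alpha(X,-K_X)\leq\frac1{\nu(X)},
\]
with equality if and only if $X$ is one of the spaces in Table \ref{table}.
\item If $bH\cdot\sK=2$, then, with no assumption on the symbol algebra,
\[
\alpha(X,-K_X)\leq\frac1{n_1+\frac32n_2}.
\]
\end{enumerate}
\end{theorem}

For $W=T_X$, the statement (1) gives both conclusions of Theorem \ref{t.FL}, with no appeal to the conjecture of Russo and Zak. For $W\neq T_X$ its bound is strictly smaller than the one in Conjecture \ref{conj}.

\begin{corollary}\label{c.conj}
Suppose that $X$ satisfies {\rm (H)}. Then Conjecture \ref{conj} holds for $X$ in each of the following cases:
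\begin{enumerate}
\item the symbol algebra is balanced;
\item $\mu(W)\leq\mu(T_X)$, which is the case if $T_X$ is semistable or if the corank of $W$ is at most $n/\deg(T_X)$;
\item $W^2=T_X$ and $bH\cdot\sK=2$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} under (H) alone. Example \ref{e.open} shows that the corresponding inequality is false on a quasi-projective manifold of Picard number $1$, so a proof would have to use more than a neighbourhood of a general minimal rational curve. We make no claim about Conjecture \ref{conj} when the VMRT is dual defective. Our sharper bounds fail in that case (Example \ref{e.defective}).
\end{remark}

Several ingredients come from earlier work. The use of the total dual VMRT to compute the threshold is due to H\"oring--Liu--Shao \cite{HLS} and Fu--Liu \cite{FL}. The graded hessians imitate Popp's volume form in sub-Riemannian geometry \cite[Chapter 10]{Mon}. Reading a reductive structure from its splitting on a minimal rational curve, and killing its curvature there, is the method of Hwang--Mok \cite{HM97}. Mok \cite{Mok} and Hong--Hwang \cite{HH} recognize $S$ from its VMRT when $\dim X=\dim S$, whereas here neither the VMRT nor the dimension is given in advance. A related numerical characterization is Ye's theorem that a Fano contact manifold of Picard number $1$ with irreducible VMRT of codegree four is homogeneous \cite{Ye}.

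Section \ref{s.prelim} collects the facts we need on $W$ and $\check\sC$. The inequalities are proved in Section \ref{s.hessian}. In Section \ref{s.boundary} we determine the VMRT in the boundary case, and in Section \ref{s.quotient} we construct the quotient map and finish the proofs. Section \ref{s.examples} contains the examples.

\section{The span of the VMRT and the total dual VMRT}\label{s.prelim}

\subsection{Minimal rational curves}

Let $f:\PP^1\to C\subset X$ be the normalization of a general member of $\sK$, and put $r=n_1$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The map $f$ is an immersion, and $f^*T_X\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{n-p-1}$ with $p=\dim\sC_x$. At a general point $x\in C$ with tangent vector $v$, the fibre of $\sO(2)\oplus\sO(1)^p$ is the affine tangent space $\hat T_v$ of $\sC_x$ at $[v]$ \cite[\S1]{Hw}.
\item[(F2)] The curve $C$ avoids any given closed subset of codimension at least $2$ \cite[II.3.7]{Ko}.
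\item[(F3)] One has $[v,\hat T_v]=0$ in $\fm_{2,x}$ \cite[Proposition 2.4]{Hw}.
\end{enumerate}
As $\sK$ is irreducible, the VMRTs at general points sweep out an irreducible subvariety of $\mathbf P(T_X)$. In particular, a general point of any component of $\sC_x$ is tangent to a general member of $\sK$.

\begin{lemma}\label{l.bracket}
There is an open subset $X^\circ\subset X$, with complement of codimension at least $2$, on which the $W^k$ are subbundles and $T_X$ is spanned by iterated brackets of local sections of $W$.
\end{lemma}

\begin{proof}
The union $W^\infty$ of the $W^k$ is a foliation. By (F2) the curve $C$ lies in its regular locus, and $C$ is tangent to it. The Bott connection makes $f^*(T_X/W^\infty)$ trivial, so $\det(T_X/W^\infty)$ is trivial. A Fano manifold has no holomorphic forms of positive degree, hence $W^\infty=T_X$.

On the open set where the $W^k$ are subbundles, the locus where brackets fail to span $T_X$ is therefore a proper closed subset. It is invariant under local flows of sections of $W$, so $C$ does not meet it. Every divisor meets $C$, so this locus has codimension at least $2$.
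\end{proof}

Note that $X^\circ$ is simply connected and contains $C$.

\subsection{Twisted symmetric vector fields}

From now on, $\sC_x$ is not dual defective. The divisor $\check\sC$ is cut out by a section $s\in H^0(X,S^aT_X(-bH))$. A dense subset of $\check\sC$ is covered by the lifts $\bar C$ of general members of $\sK$ given by trivial quotients of $f^*T_X$, and $\Lambda\cdot\bar C=0$ \cite[\S3.1]{FL}. Over $X^\circ$ the section $s$ takes values in $S^aW(-bH)$. It vanishes along no divisor of $X$, so after shrinking $X^\circ$ it has no zero there.

The next lemma is essentially \cite[Theorem 3.4]{FL}.

\begin{lemma}\label{l.rigid}
If $b\leq0$, then $\alpha(X,H)\leq0$. If $b>0$, then every non-zero $\sigma\in H^0(X,S^mT_X(-dH))$ satisfies $ad\leq bm$, with equality only if $\sigma$ is a constant multiple of a power of $s$. In particular $\alpha(X,H)=b/a$ in this case.
\end{lemma}

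\begin{proof}
If $d>0$, the divisor of $\sigma$ is negative on the curves $\bar C$, so $s$ divides $\sigma$. For $b\leq0$ this division could be repeated forever, which is absurd. For $b>0$ we arrive at $\sigma=s^j\sigma'$ with $d-jb\leq0\leq m-ja$. Thus $ad\leq jab\leq bm$, and equality forces $\sigma'$ to be constant.
\end{proof}

\subsection{The homogeneous models}

\begin{lemma}\label{l.homogeneous}
Let $S$ be a space in Table \ref{table}.
\begin{enumerate}
\item $S$ satisfies {\rm (H)}, and its symbol algebra is balanced.
\item If $X$ is a transverse quotient of $S$, for instance $X=S$, then $\alpha(X,H)=\mu(W)>0$ and $\alpha(X,-K_X)=1/\nu(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation $s_o$ of the dual variety is a $G_0$-semi-invariant polynomial on $\fg_{-1}^*=\fg_1$. For $s_o(\xi)\neq0$ put $u(\xi)=d\log s_o(\xi)\in\fg_{-1}$. Semi-invariance says that $[\xi,u(\xi)]$ is a fixed non-zero multiple of the grading element. So $\xi$ and $u(\xi)$ generate a copy of $\mathfrak{sl}_2$, and $\operatorname{ad}u(\xi)$ is injective on $\fg_1$. Differentiating gives $[\zeta,u]+[\xi,du(\zeta)]=0$, so $du$ is injective. For any form of degree $a\geq2$ in $r$ variables,
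\begin{equation}\label{e.log}
\det\operatorname{Hess}(\log s)=-\frac{\det\operatorname{Hess}(s)}{(a-1)s^r}.
\end{equation}
Hence (H) holds.

The Pl\"ucker vectors of the $\fm_{k,o}^*$ are fixed by the derived group of $G_0$, which acts irreducibly on $\fg_{-1}$. They are therefore semistable, because the stabilizer of a non-zero unstable vector lies in a proper parabolic subgroup \cite[\S3]{Ke}.

(2) A character of $G_0$ is determined by its restriction to the connected centre.  So if $\delta$ is the slope of $W_S|_\ell$, then $\fm_k|_\ell$ has slope $k\delta$, and the line subbundle of $S^aW_S|_\ell$ spanned by the equations of the dual varieties has degree $a\delta$. By Definition \ref{d.quotient}, this subbundle is the image of the nowhere vanishing map $f^*s:f^*\sO(bH)\to S^af^*W$. Thus $bH\cdot C=a\delta$, that is, $b/a=\mu(W)$. Moreover
\begin{equation}\label{e.index}
-K_X\cdot C=p+2=-K_S\cdot\ell=\nu(S)\delta.
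\end{equation}
So $\delta>0$, and Lemma \ref{l.rigid} gives both formulas.
\end{proof}

\section{Hessians and slopes}\label{s.hessian}

In this section $X$ satisfies (H), $T_X$ is big, and $\alpha=\alpha(X,H)=b/a$.

\subsection{Graded hessians}

\begin{proposition}\label{p.slopes}
\hfill
\begin{enumerate}
\item If $h_k\not\equiv0$, then $\mu(\fm_k)\geq k\alpha$. In particular $\mu(W)\geq\alpha$.
\item If the Pl\"ucker vector of $\fm^*_{k,x}$ is semistable, then $\mu(\fm_k)\geq k\mu(W)$.
\item If $\mu(W)=\alpha$, then $s_x$ is semistable under $\SL(W_x)$ for every $x\in X^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The iterated bracket is a morphism $W^{\otimes k}\to\fm_k$ on $X^\circ$. So $h_k$ is a section of
\[
S^{kn_k(a-2)}W\otimes(\det\fm_k)^{\otimes2}\otimes\sO(-kn_kbH)
\]
over $X^\circ$, and it extends to a twisted symmetric vector field on $X$. Lemma \ref{l.rigid} gives
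\[
a\,(kn_kb-2\deg\fm_k)\leq b\,kn_k(a-2),
\]
that is, $a\deg\fm_k\geq kn_kb$.

(2) The Pl\"ucker vectors form a section of $\bigwedge^{n_k}((W^*)^{\otimes k})\otimes\det\fm_k$. An invariant of degree $l>0$ that does not vanish on it gives a non-zero section of $(\det\fm_k)^{l}\otimes(\det W)^{-lkn_k/r}$.

(3) Now $h_1$ gives equality in Lemma \ref{l.rigid}. So the hessian of $s_x$ is $c\,s_x^j$, with $c\neq0$ and $j=r(a-2)/a<r$. The same identity holds for $g s_x$ whenever $g\in\SL(W_x)$. The hessian is homogeneous of degree $r$ in the coefficients, so $\|gs_x\|^j\leq c'\|gs_x\|^r$ for a constant $c'$. The orbit of $s_x$ is therefore bounded away from $0$.
\end{proof}

\subsection{The second graded piece}

The ordinary hessian also gives information on $T_X/W$. The idea is to restrict the polar map of $s_x$ to a line and to deform the bundle generated by its derivative.

\begin{proposition}\label{p.second}
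If $bH\cdot\sK=2$, then $\deg(T_X/W)\geq\frac32n_2\alpha$.
\end{proposition}

\begin{proof}
Fix a general point $x$ and put $V=W_x$ and $N=\fm_{2,x}$. The bracket $\bigwedge^2V\to N$ is surjective, so we regard elements of $N^*$ as skew forms on $V$. Let $e=\dim[v,V]$ for general $[v]\in\sC_x$. We shall prove
\[
\deg f^*(T_X/W)\geq e\qquad\text{and}\qquad ae\geq3n_2.
\]
As $H\cdot C=2/b$, this gives the proposition.

\medskip
\noindent\textit{Step 1. The curve $C$.}
Let $E=H^0(\PP^1,f^*\Omega_X)$. By (F1), the subbundle $E\otimes\sO\subset f^*\Omega_X$ is the annihilator of the positive part of $f^*T_X$, and it contains $f^*W^\perp$. A local $1$-form $\theta$ annihilating $W$ thus gives a path $z\mapsto\theta(f(z))$ in $E$, with derivative $\dot\theta\in E$.

Every $J\in H^0(f^*T_X)$ comes from a deformation of $f$ by curves tangent to $W$, and $J$ pairs to a constant with each element of $E$. Therefore
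\[
\dot\theta(J)=\frac{d}{dz}\theta(J)=d\theta(v,J),\qquad v=df(\partial_z).
\]
At $x$, the restrictions $\dot\theta|_V$ are consequently the covectors $\omega(v,\cdot)$ with $\omega\in N^*$. They form a space of dimension $e$. The map $\theta\mapsto\dot\theta|_V$ is linear over functions and kills the trivial summands of $f^*W^\perp$. So $f^*W^\perp$ has at least $e$ negative summands and no positive one. This proves the first inequality.

For $\xi\in E$, the derivative of $s$ at $\xi$ along the fibres is a section of $f^*T_X\otimes\sO(-2)$, because $bH\cdot C=2$. By (F1) it equals $g(\xi)\,df$ for a polynomial $g$ on $E$. This polynomial is invariant under translation by $W^\perp_{f(z)}$ for every $z$, hence under translation by every $\dot\theta$. At $x$ this reads
\begin{equation}\label{e.translation}
ds_x\bigl(\xi+t\,\omega(v,\cdot)\bigr)=ds_x(\xi)\qquad(\xi\in\hat T_v^\perp\subset V^*,\ \omega\in N^*,\ t\in\CC).
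\end{equation}

\medskip
\noindent\textit{Step 2. The polar map.}
Let $D=\{s_x=0\}\subset V^*$, and let $u=d\log s_x$, a rational map $V^*\dashrightarrow V$. Choose a general line $\PP^1\subset\mathbf P(V^*)$ and a point $[\eta]$ on it with $\eta\notin D$. The line meets $\mathbf P(D)$ transversally in $a$ general points.

Near each of them write points of $V^*$ as $\xi+\lambda\eta$ with $\xi\in D$. The differential of the function $\lambda$ is a vector $v=v(\xi)$ in the cone over $\sC_x$. Writing $s_x=\lambda\exp(\phi)$, we get
\[
u=\frac v\lambda+d\phi=\frac v\lambda+u_0+\lambda u_1+\cdots,
\]
with coefficients depending on $\xi$. Let $\partial,\partial'$ denote coordinate vector fields on $D$. By biduality, $\hat T_v$ is spanned by $v$ and the $\partial v$.

On $D$ we have $\exp(\phi)=\partial_\eta s_x$. By \eqref{e.translation} this function is constant along the lines $\xi+t\omega(v,\cdot)\subset D$. Hence $\omega(v,u_0)=0$ for all $\omega$, which gives
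\begin{gather}
[v,u_0]=0,\qquad [v,\partial u_0]=[u_0,\partial v],\label{e.first}\\
[\partial\partial'v,u_0]+[\partial v,\partial'u_0]+[\partial'v,\partial u_0]+[v,\partial\partial'u_0]=0.\label{e.secondder}
\end{gather}
Differentiating (F3) and separating symmetric and skew parts gives
\begin{equation}\label{e.isotropic}
[\hat T_v,\hat T_v]=0,\qquad[v,\partial\partial'v]=0.
\end{equation}
Let $V^v=\{y\in V\mid[v,y]=0\}$. Its dimension is locally constant on $D$, so differentiating $[v,y]=0$ for a local section $y$ gives
\begin{equation}\label{e.centralizer}
[\hat T_v,V^v]\subset[v,V].
\end{equation}

\medskip
\noindent\textit{Step 3. A family of bundles on the line.}
For $c\in\CC$ let $\sL^c$ be the sheaf of rational maps $\PP^1\dashrightarrow V$ that are regular away from the $a$ intersection points and have at each of them an expansion
\[
-\frac{tv}{\lambda^2}+\frac w\lambda+y+O(\lambda),\qquad t\in\CC,\quad w\in\hat T_v,\quad[v,y]=c\bigl([u_0,w]+t[v,u_1]\bigr).
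\]
By \eqref{e.first} and \eqref{e.isotropic}, the last condition is the kernel of an $\sO$-linear map onto the skyscraper sheaf $[v,V]$, for every $c$. So the $\sL^c$ form a flat family of vector bundles.

The map $u$ is homogeneous of degree $-1$, and its derivative is homogeneous of degree $-2$. By \eqref{e.first}, the derivatives $\partial u$ and $\partial_\lambda u$ are local sections of $\sL^1$. So $du$ defines a morphism $V^*\otimes\sO(2)\to\sL^1$, which is generically bijective by (H) and \eqref{e.log}. All summands of $\sL^1$ therefore have degree at least $2$. By semicontinuity the same holds for $\sL^c$ and $\sL^{-c}$ when $c$ is general. Fix such a $c$.

Let $\sN$ be the sheaf of rational maps $\PP^1\dashrightarrow N$ whose only poles are simple poles at the intersection points, with residues in $[v,V]$. It has rank $n_2$ and degree $ae$. It remains to show that all its summands have degree at least $3$, that is, that every morphism $\omega:\sN\to\sO(2)$ is zero.

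\medskip
\noindent\textit{Step 4. Vanishing of $\omega$.}
By \eqref{e.first} and \eqref{e.isotropic}, bracketing with $u$ is a morphism $\sL^1(1)\to\sN$. Its composition with $\omega$ vanishes for degree reasons. Write locally $\omega=\sum\lambda^i\omega_i$ with $\omega_i\in N^*$. The identity $\omega(u,\cdot)=0$ gives
\begin{equation}\label{e.omega}
\begin{gathered}
\omega_0(v,\cdot)=0,\qquad\omega_0(u_0,\cdot)=-\omega_1(v,\cdot),\\
\omega_0(u_1,\cdot)+\omega_1(u_0,\cdot)=-\omega_2(v,\cdot).
\end{gathered}
\end{equation}

We claim that the skew form $\omega$ has no pole on $\sL^c\otimes\sL^{-c}$. We may change sections by meromorphic multiples of $u$. After doing so, and modulo $\lambda V[[\lambda]]$, local sections of $\sL^c$ are linear combinations of
\[
y\in V^v,\qquad A=\frac{\partial v}\lambda+c\,\partial u_0,\qquad B=\frac{u_0}\lambda+(1+c)u_1.
\]
Let $y',A',B'$ be the corresponding elements for $-c$, formed with $\partial'$. All have at most simple poles, so the terms in $\lambda V[[\lambda]]$ create no pole. We use \eqref{e.first}--\eqref{e.omega}.
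\begin{itemize}
\item The residues of $\omega(y,A')$ and $\omega(y,B')$ are $\omega_0(y,\partial'v)=0$ and $\omega_0(y,u_0)=\omega_1(v,y)=0$.
\item Since $[\partial v,\partial'v]=0$, the pole of $\omega(A,A')$ is at most simple. Its residue is
\begin{align*}
-c\bigl(\omega_0(\partial v,\partial'u_0)+\omega_0(\partial'v,\partial u_0)\bigr)&=c\,\omega_0(\partial\partial'v,u_0)\\&=c\,\omega_1(v,\partial\partial'v)=0.
\end{align*}
\item In $\omega(B,A')$ the coefficient of $\lambda^{-2}$ is $-\omega_1(v,\partial'v)=0$. As $\omega_0(u_0,\partial'u_0)=-\omega_1(u_0,\partial'v)$, the residue is
\[
(1+c)\bigl(\omega_1(u_0,\partial'v)+\omega_0(u_1,\partial'v)\bigr)=-(1+c)\,\omega_2(v,\partial'v)=0.
\]
\item The pole of $\omega(B,B')$ is at most simple, with residue $2c\,\omega_0(u_1,u_0)=-2c\,\omega_2(v,u_0)=0$.
\end{itemize}
The remaining pairs follow by exchanging $c$ and $-c$. This proves the claim.

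So $\omega$ induces a morphism $\sL^c\otimes\sL^{-c}\to\sO(2)$. It is zero, since all summands of the source have degree at least $4$. As $N=[V,V]$, we conclude that $\omega=0$.
\end{proof}

\section{The VMRT in the boundary case}\label{s.boundary}

In this section and in \S\S\ref{ss.algebroid}--\ref{ss.map} we assume (H) and $\alpha(X,H)=\mu(W)>0$. Put $V=\CC^r$, and let $\delta=\mu(W)\,H\cdot C>0$ be the slope of $f^*W$.

\subsection{Reduction of the structure group}

We use the following corollary of Luna's slice theorem \cite[III.1]{Lu}: if a reductive group acts on an affine variety with only constant invariants, then the variety admits an equivariant retraction onto its unique closed orbit.

\begin{proposition}\label{p.reduction}
There are a connected reductive subgroup $K\subset\GL(V)$ containing the scalars, a $K$-invariant subvariety $Z\subset\mathbf P(V)$, and a reduction of the structure group of $W|_{X^\circ}$ to $K$, such that $K$-frames at a general point $x$ identify $Z$ with $\sC_x$.
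\end{proposition}

\begin{proof}
We have $(\det W)^a\cong\sO(bH)^r$. So the structure group of the pair $(W,\sO(bH))$ reduces to
\[
\{(g,t)\in\GL(V)\times\CC^*\mid(\det g)^a=t^r\}.
\]
Since $X^\circ$ is simply connected, it reduces further to the identity component $L$ of this group. Let $\mathcal P\to X^\circ$ be the principal $L$-bundle. The group $L$ acts on $S^aV$ by $t^{-1}S^ag$, with the same image as $\SL(V)$. The section $s$ is an equivariant morphism $\psi:\mathcal P\to S^aV$.

Let $\Phi$ be the closure of its image. Invariant functions on $\Phi$ give regular functions on $X^\circ$, so they are constant. By Proposition \ref{p.slopes}(3), the closed orbit of $\Phi$ is not $\{0\}$. Let $\rho$ be an equivariant retraction onto it. Then $\rho\circ\psi$ is another non-zero section of $S^aW(-bH)$ over $X^\circ$. By Lemma \ref{l.rigid} it is a constant multiple of $s$. So the image of $\psi$ is itself a closed orbit.

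The stabilizer of a point $s_0$ of this orbit is reductive by Matsushima's criterion. It embeds in $\GL(V)$ and contains the scalars. Let $K$ be its identity component. A connected component of $\psi^{-1}(s_0)$ is a $K$-reduction, again because $X^\circ$ is simply connected. By biduality we may take for $Z$ the dual variety of $\{s_0=0\}$.
\end{proof}

\subsection{The root system}

By Grothendieck's theorem \cite{Gro}, the pull-back of the $K$-bundle by $f$ is induced from $\sO(1)$ by a cocharacter $\chi:\CC^*\to K$. If $V=\bigoplus V_j$ is the weight decomposition, then $f^*W\cong\bigoplus V_j\otimes\sO(j)$. The subbundle $f^*W$ contains the positive part of $f^*T_X$. So by (F1), in a suitable $K$-frame at a general point of $C$,
\begin{equation}\label{e.weights}
V_j=0\ \ (j>2),\qquad V_2=\CC v,\qquad V_2\oplus V_1=\hat T_v.
\end{equation}

\begin{proposition}\label{p.model}
There is a space $S=G/P$ in Table \ref{table}, with $G$ adjoint, such that $(K,V)\cong(G_0,\fg_{-1})$ and $Z$ is the VMRT of $S$. Moreover $\nu(S)\delta=-K_S\cdot\ell$ for a line $\ell\subset S$.
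\end{proposition}

\begin{proof}
Choose a maximal torus and a Borel subgroup of $K$ for which $\chi$ is dominant. By \eqref{e.weights}, $v$ is a highest weight vector whose weight has multiplicity one in $V$. Such vectors form finitely many closed orbits in $\mathbf P(V)$. This applies to a general point of each component of $Z$, so each component is a closed orbit. Each of these orbits defines a subbundle of $\mathbf P(W)$. As the VMRTs sweep out an irreducible variety, $Z$ is a single orbit. It spans $V$, so $V$ is irreducible and the centre of $K$ consists of the scalars.

Let $\lambda$ be the highest weight of $V$ for the derived group of $K$. Consider the $j$-th simple factor, with highest root $\theta_j$. It acts non-trivially on $V$, so the root vector of $-\theta_j$ sends $v$ to a non-zero element of $\hat T_v$ that is not proportional to $v$. By \eqref{e.weights}, $\langle\theta_j,\chi\rangle=1$. Hence exactly one simple root $\beta_j$ of this factor has $\langle\beta_j,\chi\rangle\neq0$. This value is $1$, and $\beta_j$ has coefficient $1$ in $\theta_j$, so $\beta_j$ is long. As $\dim V_2=1$, the weight $\lambda$ vanishes on the other simple coroots. Put $m_j=\langle\lambda,\beta_j^\vee\rangle>0$.

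Normalize the invariant inner product by $(\beta_j,\beta_j)=2/m_j$. Then $(\lambda,\beta)=\langle\beta,\chi\rangle$ for all roots $\beta$. The central part of $\chi$ acts on $V$ with the average weight $\delta$. Computing the weight of $v$ gives
\[
2=\delta+(\lambda,\lambda).
\]
Since $\delta>0$, we may adjoin to the Euclidean space an orthogonal vector $z$ with $(z,z)=\delta$. Put $\beta_0=z-\lambda$. Then $(\beta_0,\beta_0)=2$ and $(\beta_0,\beta_j)=-1$, and $\beta_0$ is orthogonal to the other simple roots.

Thus $\beta_0$ and the simple roots of $K$ are linearly independent vectors of a Euclidean space with an indecomposable Cartan matrix. They are the simple roots of a simple Lie algebra $\fg$, and $\beta_0$ is long. Let $S$ be the corresponding homogeneous space. The module $\fg_{-1}$ has highest weight $-\beta_0$, and $G_0$ acts faithfully on it. So $(K,V)\cong(G_0,\fg_{-1})$, and $Z$ is the VMRT of $S$. As $Z$ is not dual defective and $r\geq2$, the space $S$ is in Table \ref{table}.

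Finally, the sum of the roots in $\fg_k$ is $k\dim(\fg_k)\,z$. Hence $-K_S\cdot\ell=\nu(S)(z,\beta_0)=\nu(S)\delta$.
\end{proof}

For a $K$-module $E$, let $E_X$ be the associated bundle on $X^\circ$. We say that $E$ has \emph{weight} $k$ if a scalar $t\in K$ acts on it by $t^k$.

\begin{lemma}\label{l.vanishing}
If $E$ has negative weight, then $E_X$ has no non-zero holomorphic section.
\end{lemma}

\begin{proof}
The previous proof shows that $[v]$ determines $\chi$ up to conjugation by the stabilizer of $[v]$, and that this stabilizer is the parabolic subgroup of $\chi$. So the sum $E_{[v]}\subset E$ of the non-negative weight spaces of $\chi$ depends only on $[v]$, and does so equivariantly.

Restrict a section to general members of $\sK$ through a general point $x$. Its value at $x$ lies in $E_{[v]}$ for general $[v]\in Z$, hence for all $[v]\in Z$. The intersection of these subspaces is a submodule on which $\chi$ has only non-negative weights. But on a non-zero module of weight $k<0$ the average weight of $\chi$ is $k\delta<0$. So the intersection is zero.
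\end{proof}

\section{The quotient map and proofs of Theorems \ref{t.main} and \ref{t.dimension}}\label{s.quotient}

\subsection{Restoring the missing directions}\label{ss.algebroid}

Let $R\subset\bigwedge^2V$ be the span of the subspaces $v\wedge\hat T_v$ with $[v]\in Z$. Let $I=\bigoplus I_k$ be the ideal generated by $R$ in the free Lie algebra $\mathrm{FL}(V)$. We recall from \cite{HM02} that
\begin{equation}\label{e.serre}
\mathrm{FL}(V)/I\cong\fg_-.
\end{equation}
Indeed, $R$ maps to zero in $\fg_{-2}$ because $\beta_0$ is long. Conversely, the vector $v$ and the negative simple root vectors of $K$ satisfy the Serre relations of $\fg$ in $\operatorname{Lie}(K)\ltimes(\mathrm{FL}(V)/I)$, which bounds the dimension of the left side by that of the right side.

By (F3) and \eqref{e.serre}, the symbol algebra $\fm_x$ is a quotient of $\fg_-$. In particular
\begin{equation}\label{e.nk}
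n_k\leq\dim\fg_{-k}\quad\text{for all }k.
\end{equation}
We first replace $T_X$ by a Lie algebroid whose symbol algebra is all of $\fg_-$.

\begin{lemma}\label{l.algebroid}
There is a filtered Lie algebroid $\sA$ on $X^\circ$, generated by $\sA_1=W$, whose anchor $\sA\to T_X$ is surjective and extends the inclusion of $W$, and with $\operatorname{gr}\sA\cong(\fg_-)_X$.
\end{lemma}

\begin{proof}
Let $\sF=\bigcup\sF_k$ be the free Lie algebroid on the anchored bundle $W\to T_X$. By \cite[Theorem 2.1.2 and Proposition 2.2.5(a)]{Ka}, it satisfies $\operatorname{gr}\sF=\mathrm{FL}(V)_X$.

By (F3), a section of $\sF_2$ with symbol in $R_X$ has anchor in $W$. So the sections of $\sF_2$ with symbol in $R_X$ and anchor zero form a subbundle $\sI_2\cong R_X$. Put $\sI_1=0$ and $\sI_k=\sI_{k-1}+[W,\sI_{k-1}]$ for $k\geq3$. These are $\sO$-submodules of the kernel of the anchor. Their union $\sI$ is an ideal, and the symbol map sends $\sI_k$ onto $(I_k)_X$.

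We show by induction that $\sI_k\cap\sF_{k-1}=\sI_{k-1}$. This is clear for $k=2$. For $k\geq3$, the induction hypothesis gives $\sI_{k-1}/\sI_{k-2}\cong(I_{k-1})_X$, and it shows that $\sF_{k-1}/\sI_{k-1}$ has graded pieces $(\fg_{-j})_X$ with $j<k$. The bracket gives an $\sO$-linear surjection
\[
(V\otimes I_{k-1})_X\longrightarrow\sI_k/\sI_{k-1}.
\]
Let $E$ be the kernel of $V\otimes I_{k-1}\to I_k$, a module of weight $k$. The image of $E_X$ is $(\sI_k\cap\sF_{k-1})/\sI_{k-1}$. By Lemma \ref{l.vanishing} there is no non-zero map $E_X\to(\fg_{-j})_X$ for $j<k$, so this image is zero.

Hence $\sA=\sF/\sI$ has $\operatorname{gr}\sA\cong(\fg_-)_X$. Its anchor is surjective by Lemma \ref{l.bracket}.
\end{proof}

\subsection{The developing map}

We use Tanaka's theory in the holomorphic category, in the form of \cite[Theorems 3.1.12 and 3.1.14]{CS}. Suppose that $S=G/P$ is not a projective space, so that $H^1(\fg_-,\fg)$ has no component of positive homogeneity. Then a filtered manifold with symbol algebra $\fg_-$ and a reduction of its graded frame bundle to $G_0$ carries a regular normal Cartan connection, functorially. The harmonic curvature is a section of the bundle associated with the part of $H^2(\fg_-,\fg)$ of positive homogeneity. If it vanishes, the connection is flat.

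\begin{lemma}\label{l.developing}
There are a connected Lie subgroup $\Gamma\subset G$, a holomorphic principal $\Gamma$-bundle $q:M\to X^\circ$ and an equivariant local biholomorphism $d:M\to S$, such that $T_M\cong q^*\sA$ and $d$ identifies $q^*W$ and its $K$-structure with $W_S$ and its $G_0$-structure.
\end{lemma}

\begin{proof}
On a small polydisc $U$, a Lie algebroid with surjective anchor is the product of $T_U$ and a Lie algebra. To see this, lift a coordinate vector field, split off that coordinate by taking the sections that commute with the lift, and repeat. So $\sA|_U$ is the Atiyah algebroid of a trivial principal bundle $\widetilde U\to U$. Two such models are locally isomorphic over $U$ by a map inducing the identity of $\sA$, and this map is unique once the image of one point is chosen.

By Lemma \ref{l.algebroid}, $\widetilde U$ is a filtered manifold with symbol algebra $\fg_-$ and a $G_0$-structure, both invariant under the structure group. By functoriality the harmonic curvatures descend and glue to a section of an associated bundle on $X^\circ$. Positive homogeneity means negative weight, so this section vanishes by Lemma \ref{l.vanishing}. The Cartan connections are therefore flat.

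Extend the structure group of the Cartan bundles from $P$ to $G$. By functoriality again, these bundles descend and glue to a principal $G$-bundle $\sE\to X^\circ$ with a reduction to $P$. Let $d:\sE\to G/P$ be the equivariant map given by the reduction. The flat connections give an integrable $G$-invariant subbundle of $T_\sE$, isomorphic to the pull-back of $\sA$ and projecting onto $T_X$.

Let $M$ be a leaf. As for the holonomy bundle of a connection, $M\to X^\circ$ is a principal bundle under the Lie subgroup $\Gamma\subset G$ that preserves $M$. This subgroup is connected because $X^\circ$ is simply connected. Locally $d|_M$ is the developing map of the flat Cartan connection on $\widetilde U$, so it has the stated properties.
\end{proof}

\subsection{Algebraicity}\label{ss.map}

\begin{lemma}\label{l.extension}
For $m\geq0$, every holomorphic section of $\sO_S(m)$ on a connected neighbourhood of a line extends to $S$.
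\end{lemma}

\begin{proof}
The group $G$ is transitive on lines, so we may take the orbit of the base point under the subgroup $\SL_2$ attached to $\beta_0$. View the section as a holomorphic function $F$ on an open subset of the universal cover of $G$, and let $\fg$ act on its germ at $1$ by left invariant vector fields.

Then $F$ is a highest weight vector, of weight $m$ times the fundamental weight of $\beta_0$. It is killed by the negative simple root vectors $f_j$ for $j\neq0$. For $g$ near $1$, the function $h\mapsto F(gh)$ on $\SL_2$ is a section of $\sO_{\PP^1}(m)$, so $f_0^{m+1}F=0$. By \cite[\S21.4]{Hu}, these relations imply that $F$ generates a finite dimensional module. So near $1$ it is a matrix coefficient, and this coefficient is the required global section.
\end{proof}

\begin{proposition}\label{p.quotient}
$X$ is a transverse quotient of $S$.
\end{proposition}

\begin{proof}
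The differential of $f$ takes values in $f^*W\subset f^*\sA$, so it defines a holomorphic connection on $f^*M$. As $\PP^1$ is simply connected, $f$ has a lift $\tilde f:\PP^1\to M$ tangent to $q^*W$ through any point over $C$. The curve $d\circ\tilde f$ has anticanonical degree $\deg f^*\sA=\nu(S)\delta$. By Proposition \ref{p.model} it is an isomorphism onto a line $\ell$. Therefore $d$ maps a neighbourhood of $\tilde f(\PP^1)$ biholomorphically onto a neighbourhood of $\ell$.

The line bundle $\det W$ is ample, and $q^*\det W\cong d^*\det W_S$. Apply Lemma \ref{l.extension} to the sections of a very ample power of $\det W$. It shows that $q\circ d^{-1}$ extends to a rational map $\varphi:S\dashrightarrow X$. As $M$ is connected, $\varphi\circ d=q$ on $M$. Conditions (1) and (2) of Definition \ref{d.quotient} hold for general lines near $\ell$, hence for general lines.

Let $\Gamma'\subset G$ be the algebraic subgroup of all $g$ with $\varphi\circ g=\varphi$. It contains $\Gamma$, by the equivariance of $d$. An element of $\operatorname{Lie}\Gamma'$ pulls back to a vertical vector field on $M$, that is, to a holomorphic map $M\to\operatorname{Lie}\Gamma$. This map is constant on the compact curves $\tilde f(\PP^1)$. Their tangent vectors span $q^*W$ at general points, and $q^*W$ is bracket generating, so the map is constant. Hence $\Gamma$ is the identity component of $\Gamma'$, and it is algebraic.

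Finally, a $\Gamma$-invariant rational function on $S$ pulls back to $M$ and descends to a meromorphic function on $X^\circ$. By Levi's extension theorem this function is rational on $X$. Thus $\varphi^*\CC(X)=\CC(S)^\Gamma$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t.main}]
The inequality is Proposition \ref{p.slopes}(1). The description of equality and the value of $\alpha(X,-K_X)$ follow from Proposition \ref{p.quotient} and Lemma \ref{l.homogeneous}(2).

Suppose $\dim X=\dim S$. Then $\Gamma$ is trivial, so $\varphi$ is birational. It is an isomorphism from a neighbourhood of a line onto a neighbourhood of $C$. Every divisor of $S$ or of $X$ meets the respective curve, so $\varphi$ is an isomorphism in codimension $1$. It therefore identifies the anticanonical rings, and $X\cong S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dimension}]
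We may assume that $T_X$ is big. Put $\alpha=\alpha(X,H)$, so that $\alpha(X,-K_X)=\alpha/\deg T_X$.

(1) Proposition \ref{p.slopes} gives $\mu(\fm_k)\geq k\alpha$ for all $k$. Hence
\[
\deg T_X=\sum_kn_k\,\mu(\fm_k)\geq\nu(X)\,\alpha.
\]
If equality holds, then $\mu(W)=\alpha$. So $X$ is a transverse quotient of the space $S$ of Proposition \ref{p.model}, and $\nu(X)=\nu(S)$. By \eqref{e.nk} we get $n_k=\dim\fg_{-k}$ for all $k$, so $X\cong S$ by Theorem \ref{t.main}. The converse is Lemma \ref{l.homogeneous}.

(2) Add the inequality $\deg W\geq n_1\alpha$ to that of Proposition \ref{p.second}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.conj}]
We may assume that $T_X$ is big. The spaces of Table \ref{table} with $\nu(S)=\dim S$ are exactly those of Conjecture \ref{conj}. So the case (1) follows from Theorem \ref{t.dimension}(1).

In the case (2), Theorem \ref{t.main} gives $\alpha(X,H)\leq\mu(W)\leq\mu(T_X)$, that is, $\alpha(X,-K_X)\leq1/n$. If equality holds, then $X$ is a transverse quotient of some $S$ with $\nu(S)=n\leq\dim S\leq\nu(S)$. So $X\cong S$ and $\nu(S)=\dim S$. For the criterion on the corank, note that $\deg(T_X/W)\geq1$ if $W\neq T_X$, because $X$ has no holomorphic forms of positive degree. Then $(n-r)\deg T_X\leq n$ gives $\mu(W)\leq(\deg T_X-1)/r\leq\mu(T_X)$.

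In the case (3), either $n_2=0$ and the case (1) applies, or $n_1+\frac32n_2>n$ and Theorem \ref{t.dimension}(2) gives $\alpha(X,-K_X)<1/n$.
\end{proof}

\section{Three examples}\label{s.examples}

The first example shows that the boundary case of Theorem \ref{t.main} contains proper quotients.

\begin{example}\label{e.quotient}
Let $A$ and $B$ be symplectic vector spaces of dimensions $2$ and $2m$, with $m\geq12$. Let $\kappa$ be the induced symmetric form on $A\otimes B$. The group $\Gamma=\PGL(A)$ acts on $S=\OG(5,A\otimes B)$, which has dimension $20m-40$.

By the Hilbert--Mumford criterion, a point $U\in S$ is unstable if $\dim U\cap(e\otimes B)\geq3$ for some $e\in A\setminus\{0\}$, and it is stable otherwise. A subspace fixed by a non-trivial element of finite order is the sum of its intersections with two eigenspaces $e\otimes B$, so it is unstable. Thus $\Gamma$ acts freely on the stable locus $S^s$, and $\varphi:S^s\to X=S^s/\Gamma$ is a principal bundle over a projective manifold.

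The unstable locus has dimension at most $1+3(2m-3)+2(4m-5)=14m-18$. Its codimension is at least $2$, so $X$ is Fano of Picard number $1$. The lines through a point of $S$ sweep out a variety of dimension $4m-7$. As $18m-25<20m-40$, all lines through a general point lie in $S^s$.

A $\Gamma$-bundle on $\PP^1$ that becomes trivial on a finite cover is trivial, so these lines map birationally onto their images. Triviality is an open condition, so small deformations of the images lift to lines. The images therefore form a dense open subset of a family $\sK$ of rational curves. Those through a general point form a compact set, so $\sK$ is a family of minimal rational curves.

It remains to see that $d\varphi$ is injective on $W_S$ along a general line. The map $\mathfrak{sl}(A)\to(T_S/W_S)_U=\bigwedge^2U^*$ is $\xi\mapsto\kappa(\xi\,\cdot,\cdot)|_U$, and we need one line along which it is injective. Let $\dim U'=6$. Every skew form on $A^*\otimes U'$ is induced by an injection into $B$, that is, by a map $U'\to A\otimes B$. The components of this skew form in
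\[
\textstyle(\bigwedge^2A\otimes S^2U'^*)\oplus(S^2A\otimes\bigwedge^2U'^*)
\]
are $\kappa|_{U'}$ and the three forms $\kappa(\xi\,\cdot,\cdot)|_{U'}$. Choose the first to be zero and the other three to be independent on a $4$-dimensional subspace $U''$. Then the line $\{U''\subset U\subset U'\}$ is as required.

So $X$ is a transverse quotient of $S$, with
\[
\dim X=20m-43,\qquad\alpha(X,-K_X)=\frac1{20m-30}.
\]
\end{example}

The second example shows that the bound $\alpha(X,H)\leq\mu(W)$ does not extend to dual defective VMRTs.

\begin{example}\label{e.defective}
Let $X=\OG(5,13)$. Then $W=U^*\otimes(U^\perp/U)$ has slope $1/5$, the index is $7$, and $\nu(X)=35$. The cotangent space at $U$ is $U\wedge U^\perp\subset\bigwedge^2U^\perp$, where $\dim U^\perp=8$. The Pfaffian does not vanish on it, because $\dim U^\perp/U\leq\dim U$. As $\det U^\perp=\sO(-H)$, we get a non-zero section of $S^4T_X(-H)$. Hence $\alpha(X,H)\geq1/4>\mu(W)$ and $\alpha(X,-K_X)\geq1/28>1/\nu(X)$.
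\end{example}

\begin{remark}
The table in \cite[Appendix A]{FL} records $\alpha(X,H)=1/8$ for this space. It also records $1/15$ for $E_7/P_4$ and $1/6$ for $E_7/P_5$, where Lemma \ref{l.homogeneous} gives $8/96=1/12$ and $10/75=2/15$. None of those entries is used above.
\end{remark}

The last example shows the limit of arguments that take place near a general minimal rational curve.

\begin{example}\label{e.open}
Let $Y$ be the variety of flags $U_k\subset U_{k+1}\subset\CC^{2k+1}$, with $k\geq5$. It has two fibrations $\pi_\pm$ in $\PP^k$. Let $T_\pm$ be their relative tangent bundles, and let $\ell_\pm$ be lines in their fibres. Let $L_\pm$ be the line bundle of degree $2$ on $\ell_\pm$ and of degree $-1$ on $\ell_\mp$. The bundle $E_\pm=T_\pm^*\otimes L_\pm$ restricts to $\Omega_{\PP^k}(2)$ on the fibres of $\pi_\pm$ and is trivial on the fibres of $\pi_\mp$.

Let $M$ be the total space of $E_+\oplus E_-$. It has dimension $k^2+4k$. As $E_\mp$ descends along $\pi_\pm$, the manifold $M$ has two fibrations whose fibre is the total space of $\Omega_{\PP^k}(2)$. This fibre is a smooth quadric of dimension $2k$ with a linear subspace $\PP^k$ removed. Let $W_\pm$ be the relative tangent bundles. Since $\det W_\pm=L_\pm^k$, the conformal structures of the fibres are non-degenerate sections $s_\pm$ of $S^2W_\pm\otimes L_\pm^{-1}$.

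General lines in these fibres are complete rational curves with the splitting type in (F1) and anticanonical degree $2k$. Their tangent directions at a point are dense in two disjoint smooth quadrics, which span $W=W_+\oplus W_-$. One has $W^2=T_M$. The dual variety has the equation $s_+s_-$, whose hessian on $W^*$ is non-zero. Nevertheless
\[
0\neq s_+s_-\in H^0\bigl(M,S^4T_M\otimes(L_+\otimes L_-)^{-1}\bigr),\qquad\sO(-K_M)\cong(L_+\otimes L_-)^{2k},
\]
which corresponds to the threshold $1/(8k)>1/\dim M$.

A non-degenerate quadratic form on $\CC^{2k+1}$ gives an involution of $M$ exchanging the two fibrations. Removing its fixed locus, which has codimension at least $2$, and passing to the quotient gives a quasi-projective example of Picard number $1$ with a single family of curves. Here $L_+\otimes L_-$ has degree $1$ on these curves. So we are in the case $bH\cdot\sK=1$, which Theorem \ref{t.dimension}(2) excludes.
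\end{example}

\end{document}
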